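# On the Brightness and Shape of Lines in Quantum Phase Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that straight lines form in Wigner's distribution $W$ of trapped quantum systems, and we determine their brightness, abundance and shape. In the semiclassical limit, a wave packet in a one-dimensional trap with non-resonant spectrum carries lines at nearly all times. The brightest exceed the time-averaged background by the factor $(2+o(1))\log(1/\hbar)$. Bright lines are positive ridges whose profile is the self-convolution of the classical density along the line. The same laws hold for random-phase superpositions of any localized orthonormal waves, provided enough of them are populated; this includes randomized comb-states. With $d$ degrees of freedom the lines become flat sheets, and the constant $2$ becomes $d(d+3)/2$.

## I. Introduction

Long straight lines appear in the Wigner distributions of many quantum waves. Steuernagel, Yang and Lee [1] found them numerically and conjectured that randomized comb-states produce them. They left open a proof, a formula displaying the lines, and the higher-dimensional case. We address all three for linear systems.

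Related questions have been studied for other observables. The pointwise statistics of $W$ for chaotic states are treated in [2]. Random plane waves show filaments in configuration space [3]; Tacy [4] proved logarithmic phase space enhancements for them, up to unspecified constants, and Gass, Peccati and Stecconi [5] connected them with Poisson line processes. Logarithmic maxima of random sums of trigonometric functions or eigenfunctions are well known [6, 7], and so is the passage from non-resonant time evolution to random phases [8]. To our knowledge, no earlier result gives the maximum over all rotated quadratures, or the shape of $W$ along a line.

Our proof borrows the Halász–Montgomery large-values argument [9], the smoothing effect of velocity averages [10], the truncated second moment method [11], and regression near a high maximum [12]. Combined, they require no information about individual eigenfunctions.

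Section II defines brightness and ridges, and Section III states the result for traps. Section IV gives the general mechanism and applies it to comb-states. Section V treats higher dimensions. The proofs are in the Appendix.

*Classical systems:* Hamiltonian flow preserves the maximum of a phase space density. A bounded, compactly supported density in a trap therefore has line integrals bounded for all time. The factor $\log(1/\hbar)$ found below is due to interference.

## II. Wigner's distribution along a line

We allow $d$ degrees of freedom, although $d=1$ is the main case. Let $\hbar$ run through a sequence tending to zero. Write $L=\log(1/\hbar)$, $\langle x\rangle=(1+|x|^2)^{1/2}$, and $\|\cdot\|$ for the $L^2$ norm. Wigner's distribution is

$$W(x,p)=(2\pi\hbar)^{-d}\int\psi(x+\tfrac y2)\,\overline{\psi(x-\tfrac y2)}\,e^{-ip\cdot y/\hbar}\,dy .$$

A *line* $\ell=(Q,b)$ is the set $p=Qx+b$, with $Q$ a real symmetric matrix. Lines form a space of dimension

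$$D=d(d+3)/2,$$

so $D=2$ for $d=1$. We write $|U|$ for the Lebesgue measure of a set $U$ of lines, and $\ell_\eta=(Q,b+\hbar\eta)$ for a slightly displaced line. The *amplitude* of $\ell$ is

$$A_\psi(\ell)=(2\pi\hbar)^{-d/2}\int\psi(x)\,e^{-iS_\ell(x)/\hbar}dx,\qquad S_\ell(x)=\tfrac12x\cdot Qx+b\cdot x .$$

Since $S_\ell(x+\frac y2)-S_\ell(x-\frac y2)=(Qx+b)\cdot y$, a change of variables gives

$$\int e^{ik\cdot x}\,W(x,Qx+b+\hbar\xi)\,dx=A_\psi(\ell_{\xi-k/2})\,\overline{A_\psi(\ell_{\xi+k/2})}.\tag{1}$$

In particular, the integral of $W$ along $\ell$ is $P(\ell)=|A_\psi(\ell)|^2$. This is the probability density for measuring the value $b$ of the quadrature $\hat p-Q\hat x$, and $\int P\,db=\|\psi\|^2$.

We consider states

$$\psi_\zeta=\sum_n\sqrt{w_n}\,\zeta_n e_n,\qquad |\zeta_n|=1,\qquad\sum_nw_n=1,\tag{2}$$

with orthonormal $e_n$. Both $e_n$ and $w_n$ may depend on $\hbar$. We impose two conditions.

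**(H1) Localization.** For every $m$, the norms $\|\langle x\rangle^m\psi_\zeta\|$ and $\|\hat p\psi_\zeta\|$ are bounded uniformly in $\zeta$ and $\hbar$.

**(H2) Spreading.** $\displaystyle\lim_{M\to\infty}\limsup_{\hbar\to0}\sum_{w_n>M\hbar^d}w_n=0.$

Thus the state is spread over about as many waves as there are Planck cells available to it.

Let $\mathbb E$ denote the average over independent uniform phases $\zeta_n$. The *background* and the *brightness* of a line are

$$K(\ell)=\mathbb E\,P(\ell),\qquad B(\ell)=P(\ell)/K(\ell).$$

Along a subsequence, the Wigner distribution of $\rho=\sum_n w_n|e_n\rangle\langle e_n|$ converges weakly to a classical probability density $f$ (Appendix A.1). We pass to such a subsequence. For almost every $\ell$ we can then define

$$f_\ell(x)=f(x,Qx+b),\qquad F_\ell(\eta)=\int f_\ell(x)e^{-i\eta\cdot x}dx,$$

and, when $F_\ell(0)>0$, the *ridge profile*

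$$R_\ell(x,\xi)=\frac1{F_\ell(0)}\int f_\ell(x+\tfrac y2)\,f_\ell(x-\tfrac y2)\,e^{-i\xi\cdot y}dy.\tag{3}$$

We call $\ell$ a *$\delta$-ridge* if, for all $\xi$ and all Schwartz functions $\chi(x)=\int\hat\chi(k)e^{ik\cdot x}dk$,

$$\left|\int\chi(x)\left[\frac{W(x,Qx+b+\hbar\xi)}{B(\ell)}-R_\ell(x,\xi)\right]dx\right|\le\delta\,\langle\xi\rangle^{d+1}\sup_k\langle k\rangle^{d+1}|\hat\chi(k)|.\tag{4}$$

This says that $W\approx B\,R_\ell$ on every stretch of the line, after averaging along it and with no averaging across it. A single bright spot does not qualify.

Finally, a bounded set $U$ of lines is *admissible* if $|U|>0$ and $F_\ell(0)$ lies between two positive constants on $U$. Every positive-measure set of lines carrying classical weight contains an admissible set.

## III. Trapped linear systems

Call a spectrum *non-resonant* if its eigenvalues, listed with multiplicity, satisfy no nontrivial finite integer relation $\sum q_nE_n=0$.

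**Theorem 1.** *Let $d=1$, so that $D=2$, and let $H=\hat p^2/2+V(x)$. Assume that $V$ is smooth with polynomially bounded derivatives, that $V\ge c|x|^\alpha-C$ for some $c,\alpha>0$, and that $V'\neq0$ almost everywhere. Let $g$ be any fixed normalized Schwartz function. Then its expansion (2) in eigenfunctions of $H$ satisfies (H1) and (H2).*

*Suppose also that the spectrum is non-resonant for each $\hbar$. For every admissible $U$ there are time-independent sets $G\subset U$, with $|U\setminus G|\to0$, that have the following property. Fix $0<\gamma<D$, $\varepsilon>0$, $\delta>0$ and a compact set $\mathcal C$ of lines. Then $\psi(t)=e^{-itH/\hbar}g$ satisfies (a)–(c) on a set of times whose lower density tends to $1$ as $\hbar\to0$.*

*(a) Brightness: $P(\ell)<(D+\varepsilon)\,L\,K(\ell)+\hbar$ for all $\ell\in\mathcal C$.*

*(b) Abundance: the set $\mathcal B=\{\ell\in G:B(\ell)>\gamma L\}$ obeys $\hbar^{\gamma+\varepsilon}<|\mathcal B|<\hbar^{\gamma-\varepsilon}$.*

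*(c) Shape: all of $\mathcal B$, except a fraction at most $\varepsilon$, consists of $\delta$-ridges.*

Here $K$ is the long-time average of $P$, and $K(\ell)=F_\ell(0)+o(1)$ on $G$. Statements (a) and (b) give

$$\sup_{\ell\in G}B(\ell)=(2+o(1))\log(1/\hbar).$$

Since $U$ is arbitrary, lines this bright occur simultaneously in any fixed finite collection of ranges of slopes. They crisscross the state.

The theorem applies to $V=\mu x^4+\lambda x^2$, with $\mu>0$, for all but countably many real $\lambda$ (Appendix A.7). This family includes double wells.

The crest $R_\ell(x,0)$ is a self-convolution of $f_\ell\ge0$. It is therefore non-negative, and it is supported on the midpoints of pairs of classically occupied points of $\ell$. If $f_\ell$ equals a constant $f_0$ on $|x|<a$ and vanishes elsewhere, then

$$R_\ell(x,\xi)=f_0\,\frac{\sin[2\xi(a-|x|)]}{a\,\xi},\qquad |x|<a .$$

This is a positive crest spanning the whole state, flanked by negative fringes.

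If instead $\ell$ meets an energy corridor in $a_1<|x|<a_2$, the crest also occupies the central stretch $|x|<(a_2-a_1)/2$. It is unbroken when $a_2>3a_1$. This accords with the observation in [1] that broader states have longer lines.

## IV. Random phases suffice to form lines in phase space

Theorem 1 follows from a statement that involves no Hamiltonian.

**Theorem 2.** *Let $d\ge1$, assume (H1) and (H2), and let $U$ be admissible. There are non-random sets $G\subset U$, with $|U\setminus G|\to0$, such that for all fixed $\gamma,\varepsilon,\delta,\mathcal C$ as above, statements (a)–(c) hold for $\psi_\zeta$ on an open set of phase vectors $\zeta$ whose probability tends to $1$.*

### A. Why pairs of peaks line up

The mechanism is visible in the interference sum of [1, Sec. IV A]. For $N$ peaks at positions $X_n$ with phases $\phi_n$, and $\hbar=1$, it reads

$$\mathcal I(x,p)=\sum_{m<n}\Lambda\!\left(x-\tfrac{X_m+X_n}2\right)\cos\big(p(X_m-X_n)-\phi_m+\phi_n\big).$$

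Put $\theta_n=S_\ell(X_n)-\phi_n$. On the line $p=Qx+b$, at $x=\frac12(X_m+X_n)+y$, the argument of the cosine is $\theta_m-\theta_n+Q(X_m-X_n)y$. For integrable $\Lambda$ this gives

$$\int\mathcal I(x,Qx+b)\,dx=\frac12\int\Lambda(y)\left(\Big|\sum_ne^{i(\theta_n+QX_ny)}\Big|^2-N\right)dy.\tag{5}$$

This is an expression of the kind sought in [1]. When the $N$ phases $\theta_n$ align, all $N(N-1)/2$ fringe patterns have a crest on the same straight line. For $\Lambda\ge0$ with unit integral, (5) lies between $-N/2$ and $N(N-1)/2$, so only positive lines can be strong.

### B. Combs with many peaks

Take $N=1/\hbar$ normalized peaks $e_n(x)=\hbar^{-1/2}h_n((x-X_n)/\hbar)$ with disjoint supports in a fixed interval. Let the $\|h_n'\|$ be uniformly bounded, and let $w_n\le C/N$. Then (H1) and (H2) hold.

By Theorem 2, a comb with random phases forms ridges of brightness up to $(2+o(1))\log N$. This proves the conjecture of [1] for large phase-randomized combs. It also proves stability: within the stated bounds, the peaks' positions, shapes, momenta and weights can be changed at will.

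### C. Random potentials

Let $V_0$ be a confining polynomial, let $\{\nu_j\}$ be dense in $\mathbb R$, and let $u_j,v_j$ be independent and uniform on $[-1,1]$. For any $\kappa>0$, the potential

$$V=V_0+\kappa\sum_{j\ge1}2^{-j}e^{-\nu_j^2}\,(u_j\cos\nu_jx+v_j\sin\nu_jx)\tag{6}$$

is analytic and almost surely non-resonant (Appendix A.7). Arbitrarily weak disorder therefore brings every confining polynomial under Theorem 1.

## V. Higher-dimensional systems

For $d>1$ our lines are $d$-dimensional Lagrangian planes. Theorem 2 shows that they light up with maximal brightness

$$\left(\tfrac12d(d+3)+o(1)\right)\log(1/\hbar)$$

and with the profile (3). This answers the question raised in the conclusions of [1].

Under a non-resonant Hamiltonian, any state whose eigenfunction expansion satisfies (H1) and (H2) shows these sheets at nearly all times (Appendix A.6). Non-resonance is generic among confining potentials in every dimension [13].

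## Conclusions

Line formation in trapped linear systems obeys a sharp logarithmic law whose constant depends only on the number of degrees of freedom.

A comb structure need not be assumed. Dephasing among sufficiently many localized waves is enough, and it fixes the shape of the lines as well.

The ridges are statements about averages along a line, which is what quadrature measurements probe. Because $\int W^2=(2\pi\hbar)^{-d}$, the pointwise speckle of $W$ outgrows them as $\hbar\to0$.

We take the long-time limit first and give no bound on the onset time. Packets whose width is of order $\sqrt\hbar$ fall outside (H2). We do not decide non-resonance for individual potentials such as $x^4$, and we do not treat the nonlinear equations or the eye patterns of [1].

## Appendix

Constants $C$ are independent of $\hbar$, $\zeta$ and the lines considered, and $\hbar$ is small. Put

$$a_n(\ell)=\sqrt{w_n}\,A_{e_n}(\ell),\qquad K(\ell,\ell')=\sum_na_n(\ell)\overline{a_n(\ell')},\qquad \|u\|_*^2=\int\frac{|u(\eta)|^2}{\langle\eta\rangle^{d+1}}\,d\eta .$$

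Then $A(\ell):=A_{\psi_\zeta}(\ell)=\sum_na_n(\ell)\zeta_n$ and $K(\ell)=K(\ell,\ell)$.

Every subsum of (2) is an average of $\psi_\zeta$ over the remaining phases, so it inherits the bounds (H1). By interpolation, (2) converges uniformly in $\zeta$ in every polynomially weighted $L^1$ norm. Hence $A(\ell)$ is continuous in $(\zeta,\ell)$, and continuous in $\zeta$ uniformly in $\ell$.

### A.1 The background is classical

Let $\Phi_\hbar(k,y)=\operatorname{Tr}\rho\,e^{i(k\cdot\hat x+y\cdot\hat p)}$. By (H1) these functions are locally uniformly Lipschitz, so a subsequence converges pointwise. The limit $\Phi$ is the Fourier transform of a probability measure, which is also the limit of the Husimi densities [14].

Split $\rho=\rho'+\rho''$, where $\rho'$ contains the weights $w_n\le M\hbar^d$. The Husimi density of $\rho'$ is at most $M$. By (H2), $\operatorname{Tr}\rho''$ is small for large $M$. The limit measure therefore has a density $f$.

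**Lemma 1.** *For fixed $\eta,\eta'$, we have $K(\ell_\eta,\ell_{\eta'})\to F_\ell(\eta-\eta')$ in $L^1$ on bounded sets of lines. Both sides have $L^1(db)$ norm at most $1$.*

*Proof.* The norm bounds follow from Cauchy–Schwarz, Plancherel and $\int f=1$.

Put $k=\eta'-\eta$ and $\xi=(\eta+\eta')/2$, and abbreviate the two sides by $K$ and $F$. By (1), their Fourier transforms in $b$ are

$$e^{-i\hbar\xi\cdot y}\,\Phi_\hbar(k-Qy,y)\qquad\text{and}\qquad\Phi(k-Qy,y).$$

Let $\Theta$ multiply the Fourier transform in $b$ by $\theta(y/Y)$, where $\theta\in C_c^\infty$ equals $1$ on the unit ball. As $\hbar\to0$, $\Theta K\to\Theta F$ pointwise and boundedly. As $Y\to\infty$, $\Theta F\to F$ in $L^1$.

It remains to bound $(1-\Theta)K$. Write $K=K'+K''$ according to $\rho=\rho'+\rho''$. The $L^1(db)$ norm of $(1-\Theta)K''$ is at most $C\operatorname{Tr}\rho''$. The characteristic function $\Phi'$ of $\rho'$ satisfies

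$$\iint|\Phi'|^2=(2\pi/\hbar)^d\operatorname{Tr}\rho'^2\le(2\pi)^dM .$$

The map $Q\mapsto Qy$ sends Lebesgue measure on a ball of symmetric matrices to a measure with density at most $C|y|^{-d}$. To see this, rotate $y$ onto a coordinate axis and scale. For $Q$ in such a ball, Plancherel's theorem gives

$$\iint|(1-\Theta)K'|^2\,db\,dQ\le C\int_{|y|\ge Y}|y|^{-d}\int|\Phi'(k',y)|^2dk'\,dy\le CMY^{-d}.$$

Let $\hbar\to0$, then $Y\to\infty$, then $M\to\infty$. ∎

### A.2 One wave overlaps with few lines

**Lemma 2.** *Let $\sigma>0$ and $c_d=2+(d+3)(1+2D-2d)$. Suppose that $\|u\|^2\le\hbar^{d-\sigma}$ and $\|\langle x\rangle^mu\|\le C_m$ for every $m$. Then*

$$\big|\{\ell:|A_u(\ell)|\ge\hbar^\sigma\}\big|\le C\,\|u\|^2\,\hbar^{D-d-c_d\sigma},$$

*where $C$ and the threshold for $\hbar$ depend only on $d$, $\sigma$ and the $C_m$.*

*Proof.* Put $s=\hbar^{-\sigma}$. By the moment bounds, the region $|x|>s$ contributes at most $\hbar^\sigma/2$ to $A_u$. Define

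$$\tilde u=u\,1_{|x|\le s}\,e^{|x|^2/2s^2},\qquad g_\ell=e^{-|x|^2/2s^2+iS_\ell/\hbar}.$$

Then $\|\tilde u\|^2\le e\hbar^{d-\sigma}$, and every line in the set satisfies $|\langle g_\ell,\tilde u\rangle|\ge\frac12(2\pi\hbar)^{d/2}\hbar^\sigma$.

If $\lambda_j$ are the eigenvalues of $Q-Q'$, Gaussian integration gives

$$|\langle g_\ell,g_{\ell'}\rangle|\le(\pi s^2)^{d/2}\prod_j\Big(1+\frac{s^4\lambda_j^2}{4\hbar^2}\Big)^{-1/4}\le Cs^d\min\Big(1,\sqrt{\hbar/\|Q-Q'\|}\Big).$$

Take $J$ lines from the set whose slopes are pairwise at least $\Delta$ apart. Add their $g_\ell$, with phases that make every overlap with $\tilde u$ positive. Cauchy–Schwarz yields

$$J^2\le C\hbar^{-(d+3)\sigma}\big(J+J^2\sqrt{\hbar/\Delta}\big).$$

For $\Delta=4C^2\hbar^{1-2(d+3)\sigma}$ this forces $J\le2C\hbar^{-(d+3)\sigma}$. All slopes that occur therefore lie in that many balls of radius $\Delta$, in a space of dimension $D-d$. For each slope, the offsets $b$ that occur have measure at most $\|u\|^2\hbar^{-2\sigma}$, by Plancherel. Multiplying these bounds proves the lemma. ∎

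We now construct $G$. Call $n$ *light* if $w_n\le L\hbar^d$ and *heavy* otherwise. Put $K_h(\ell)=\sum_{\rm heavy}|a_n(\ell)|^2$ and $\sigma_0=(D-d)/(2c_d)$. Let $G$ consist of those $\ell\in U$ for which

$$|K(\ell)-F_\ell(0)|+K_h(\ell)+\|K(\ell_{\,\cdot\,},\ell)-F_\ell\|_*\le\epsilon_\hbar,\tag{7}$$

$$\int K(\ell_\eta)\,\langle\eta\rangle^{-d-1}d\eta\le C_1,\qquad\max_{\rm light}|a_n(\ell)|<\hbar^{\sigma_0}.\tag{8}$$

We claim that $|U\setminus G|\to0$ if $C_1$ is a large constant and $\epsilon_\hbar\to0$ slowly enough.

By (H2), $\int_UK_h\to0$. By Lemma 1, $K(\ell)\to F_\ell(0)$ in measure. By Lemma 1 and dominated convergence, the quantity

$$E(\ell,\eta)=|K(\ell_\eta,\ell)-F_\ell(\eta)|+|K(\ell_\eta)-F_\ell(0)|$$

satisfies $\int_U\int E\,\langle\eta\rangle^{-d-1}d\eta\,d\ell\to0$. This gives the first condition in (8) on most lines.

Where $K(\ell)$ is bounded, the inequality $|K(\ell_\eta,\ell)|^2\le K(\ell_\eta)K(\ell)$ implies

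$$|K(\ell_\eta,\ell)-F_\ell(\eta)|^2\le CE(\ell,\eta).$$

(Distinguish whether $K(\ell_\eta)$ exceeds $2\sup_UF_\ell(0)$.) This gives (7) on most lines.

Finally, apply Lemma 2 to $u=\sqrt{w_n}e_n$ and sum over light $n$. The last condition in (8) fails on a set of measure $O(\hbar^{(D-d)/2})$. The claim follows.

On $G$, $K(\ell)$ lies between positive constants. All $o(1)$ terms below are uniform on $G$.

### A.3 No line is too bright

For complex coefficients $z_n$,

$$\mathbb E\,e^{2\operatorname{Re}\sum z_n\zeta_n}=\prod_nI_0(2|z_n|)\le e^{\sum|z_n|^2},\tag{9}$$

where $I_0$ is the modified Bessel function. Consequently, a non-negative Hermitian form $q$ with finite trace and eigenvalues $s_j<1$ satisfies

$$\mathbb E\,e^{q(\zeta)}\le\prod_j(1-s_j)^{-1}.\tag{10}$$

Indeed, for finitely many phases write $q=|T\zeta|^2$. Then $e^q$ is the average of $e^{2\operatorname{Re}\langle z,T\zeta\rangle}$ over a standard complex Gaussian vector $z$. Apply (9) and evaluate the remaining Gaussian integral. Fatou's lemma extends the bound to infinitely many phases.

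To prove (a), fix a small $\sigma>0$ and cover $\mathcal C$ by $O(\hbar^{-D(1+\sigma)})$ cubes of side $\hbar^{1+\sigma}$. In a cube with centre $\ell_0$,

$$|S_\ell-S_{\ell_0}|/\hbar\le C\hbar^\sigma\langle x\rangle^2 .$$

Replace $e^{-i(S_\ell-S_{\ell_0})/\hbar}$ by its Taylor polynomial of a fixed, sufficiently high order. By (H1),

$$A(\ell)=\sum_n\tilde a_n(\ell)\zeta_n+O(\hbar^2)$$

uniformly in $\zeta$. Taking mean squares shows that $\|\tilde a(\ell)\|_{\ell^2}\le\sqrt{K(\ell)}+O(\hbar^2)$.

Throughout the cube, $\tilde a(\ell)$ lies in one subspace, with one spanning vector for each monomial in $x$ that occurs. Its dimension is at most a constant $J$. Let $y^{(j)}$ be an orthonormal basis of this subspace, and put $q(\zeta)=\sum_j|\sum_ny_n^{(j)}\zeta_n|^2$. Then, on the whole cube,

$$|A(\ell)|\le\sqrt q\,\big(\sqrt{K(\ell)}+O(\hbar^2)\big)+O(\hbar^2).$$

Applying (10) to $(1-\sigma)q$ gives

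$$\Pr\{q>(D+\varepsilon/2)L\}\le\sigma^{-J}\hbar^{(1-\sigma)(D+\varepsilon/2)} .$$

For small $\sigma$, the sum of these probabilities over all cubes tends to zero. Squaring the bound on $|A(\ell)|$ proves (a).

### A.4 Bright lines exist

Choose $\gamma<\gamma'<\min(D,\gamma+\varepsilon)$ and put $\tau=\sqrt{\gamma'L}$. For $\ell\in G$ define

$$\beta_n=\frac{a_n(\ell)}{\sqrt{K(\ell)-K_h(\ell)}},\qquad Y_\ell=\sum_{\rm light}\beta_n\zeta_n,\qquad Y_\ell'=\sum_{\rm heavy}\beta_n\zeta_n .$$

The light coefficients satisfy $\sum|\beta_n|^2=1$ and $|\beta_n|\le C\hbar^{\sigma_0}$. Moreover, $\mathbb E|Y'_\ell|^2=o(1)$.

Let $T_\ell$ be the event that $|Y_\ell-\tau|<\sqrt\tau$ and $|Y'_\ell|<\sqrt\tau$. On this event $B(\ell)=(1+o(1))\tau^2$, so $\ell\in\mathcal B$.

Introduce the weight

$$M_\ell=e^{2\tau\operatorname{Re}Y_\ell}\big/\,\mathbb E\,e^{2\tau\operatorname{Re}Y_\ell}.$$

Since $\log I_0(2z)=z^2+O(z^4)$, its denominator is $e^{\tau^2+o(1)}$. Under the probability law reweighted by $M_\ell$, the phases remain independent and the law of $Y'_\ell$ is unchanged. The variable $Y_\ell$ has variance at most $1$ and mean

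$$\sum_{\rm light}|\beta_n|\,\frac{I_1(2\tau|\beta_n|)}{I_0(2\tau|\beta_n|)}=\tau+o(1).$$

Chebyshev's inequality and the definition of $T_\ell$ give, respectively,

$$\mathbb E[M_\ell1_{T_\ell}]=1-o(1),\qquad M_\ell1_{T_\ell}\le\hbar^{-\gamma'-o(1)}.\tag{11}$$

Next we control correlations between lines. Fix $\sigma>0$ with $(c_d+1)\sigma<D-\gamma'$. For $\ell\in G$ put

$$u=\sum_{\rm light}\sqrt{w_n}\,\overline{a_n(\ell)}\,e_n=\mathbb E\Big[\psi_\zeta\,\overline{\textstyle\sum_{\rm light}a_n(\ell)\zeta_n}\Big].$$

The first form gives $\|u\|^2\le L\hbar^dK(\ell)\le\hbar^{d-\sigma}$. The second gives the moment bounds required by Lemma 2. That lemma shows that

$$A_u(\ell')=\sum_{\rm light}a_n(\ell')\overline{a_n(\ell)}$$

has modulus less than $\hbar^\sigma$, except for $\ell'$ in a set of measure $O(\hbar^{D-(c_d+1)\sigma})$.

For non-exceptional $\ell'\in G$, inequality (9) gives

$$\mathbb E[M_\ell M_{\ell'}]\le e^{C\tau^2\hbar^\sigma+o(1)}=1+o(1).$$

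For exceptional $\ell'$, use the second bound in (11) together with $\mathbb EM_{\ell'}=1$. The variable $Z=\int_GM_\ell1_{T_\ell}\,d\ell$ therefore satisfies

$$\mathbb EZ=|U|-o(1),\qquad\mathbb EZ^2\le|U|^2+o(1)+C\hbar^{D-(c_d+1)\sigma-\gamma'-o(1)} .$$

The last term tends to zero, so $Z\to|U|$ in probability. By (11), $Z\le\hbar^{-\gamma'-o(1)}|\mathcal B|$. This proves the lower bound in (b).

### A.5 Bright lines are ridges

For $\ell\in G$ put

$$X=\frac{A(\ell)}{\sqrt{K(\ell)}},\qquad r(\eta)=A(\ell_\eta)-X\,\frac{K(\ell_\eta,\ell)}{\sqrt{K(\ell)}} .$$

Then $|X|^2=B(\ell)$, $\mathbb E[r(\eta)\overline X]=0$ and $\mathbb E|r(\eta)|^2\le K(\ell_\eta)$. By (8), $\mathbb E\|r\|_*^2\le C_1$.

Fix $0<\sigma<1$. The form $(1-\sigma)|X|^2+\|r\|_*^2/(2C_1)$ has one eigenvalue $1-\sigma$, and its remaining eigenvalues sum to at most $1/2$. Hence (10) gives, for every $\nu\ge0$,

$$\Pr\{B(\ell)\ge\gamma L,\ \|r\|_*^2\ge\nu L\}\le\frac2\sigma\,\hbar^{(1-\sigma)\gamma+\nu/(2C_1)}.\tag{12}$$

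Integrate (12) over $G$ and use Markov's inequality. With $\nu=0$ and small $\sigma$, this proves the upper bound in (b).

With $\nu>0$ and small $\sigma$, the lines counted in (12) have measure less than $\hbar^{\gamma+\nu/(4C_1)}$ with probability tending to $1$. By A.4, applied with $\varepsilon<\nu/(4C_1)$, they form a vanishing fraction of $\mathcal B$.

On every other line of $\mathcal B$, define

$$\alpha(\eta)=A(\ell_\eta)/X,\qquad\alpha_0(\eta)=F_\ell(\eta)/\sqrt{F_\ell(0)}.$$

By (7), $\|\alpha-\alpha_0\|_*\le\sqrt{\nu/\gamma}+o(1)$. Also $\|\alpha_0\|_*\le C$.

By (1), the Fourier transform of $W/B$ along the displaced line is $\alpha(\xi-k/2)\overline{\alpha(\xi+k/2)}$. By (3), that of $R_\ell$ is the same expression with $\alpha_0$. Using $\langle\xi\pm k/2\rangle\le\sqrt2\,\langle\xi\rangle\langle k\rangle$ and Cauchy–Schwarz in $k$, we bound the left side of (4) by

$$C\langle\xi\rangle^{d+1}\sup_k\langle k\rangle^{d+1}|\hat\chi(k)|\;\|\alpha-\alpha_0\|_*\big(\|\alpha\|_*+\|\alpha_0\|_*\big).$$

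Choosing $\nu$ small proves (c).

It remains to check openness. The event (a) is open by continuity and compactness. By Fatou's lemma, $|\mathcal B|$ is lower semicontinuous in $\zeta$, while the measures of the sets of lines in (12) are upper semicontinuous. The strict bounds proved above therefore define an open event. This completes the proof of Theorem 2. ∎

### A.6 Wave packets in traps

*Localization.* For this estimate, add a constant so that $V\ge c\langle x\rangle^\alpha$. For a finite combination $u$ of eigenfunctions, integration by parts gives

$$\operatorname{Re}\big\langle\langle x\rangle^{2m}u,Hu\big\rangle\ge c\,\|\langle x\rangle^{m+\alpha/2}u\|^2-C\|\langle x\rangle^mu\|^2 .$$

By induction, $\|\langle x\rangle^{j\alpha/2}u\|\le C_j\|H^ju\|$, and this extends to $\psi_\zeta$ by taking limits. Now $\|H^j\psi_\zeta\|=\|H^jg\|$ is bounded uniformly in $\zeta$ and $\hbar$. So is $\|\hat p\psi_\zeta\|^2\le2\langle g,Hg\rangle$. This proves (H1).

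*Spreading.* First let $g$ be smooth with compact support in $\{V'\ne0\}$. For $|t|\le t_0$, with $t_0$ small, the standard WKB construction gives

$$e^{-itH/\hbar}g=a(t,x)\,e^{i\Sigma(t,x)/\hbar}+O_{L^2}(\hbar).$$

Here $a$ and $\Sigma$ are smooth and independent of $\hbar$, with $\Sigma(0,x)=0$ and $\partial_t\Sigma=-V-(\partial_x\Sigma)^2/2$. Thus $\Sigma/t=-V+O(t)$ is smooth and has no critical point on the support of $g$. Two integrations by parts yield

$$|\langle g,e^{-itH/\hbar}g\rangle|\le C(1+|t|/\hbar)^{-2}+C\hbar .$$

Multiply the autocorrelation by $(1-|t|/t_0)e^{iE_nt/\hbar}$ and integrate over $|t|\le t_0$. Since the Fejér kernel is non-negative, we obtain $t_0w_n\le C\hbar$ for every $n$.

A general $g$ can be written as $g_1+g_2$, with $g_1$ as above and $\|g_2\|$ as small as we wish. Then $w_n\le C'\hbar+2|\langle e_n,g_2\rangle|^2$. The weights exceeding $2C'\hbar$ therefore sum to at most $4\|g_2\|^2$. This proves (H2).

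*Time averages.* This step holds in any dimension. The evolved state has the form (2), with $\zeta_n(t)=\zeta_n(0)e^{-iE_nt/\hbar}$. By non-resonance, every nontrivial character of the phase torus has time average zero. By the Stone–Weierstrass theorem, the orbit is equidistributed. The lower density of times spent in an open set is then at least the probability of that set. Theorem 1 follows from Theorem 2. ∎

### A.7 Non-resonant potentials

Both verifications use known tools. There are countably many integer vectors $q$ and values of $\hbar$, so it suffices to treat one relation $\sum q_nE_n=0$ at one $\hbar$.

*Quartic potentials.* The eigenvalues of $\hat p^2/2+\mu x^4+\lambda x^2$ are simple and real-analytic in $\lambda\in\mathbb R$. A relation valid for uncountably many $\lambda$ therefore holds identically.

For $\lambda>0$, scaling turns it into a relation between the eigenvalues of $-\partial^2+x^2+\beta x^4$, valid for all $\beta>0$. Their perturbation series are asymptotic as $\beta\downarrow0$ [15], so the coefficients of each order $k$ satisfy the same relation.

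The Bender–Wu formula, proved in [16], states that the $k$th coefficient of level $n$ is

$$C_n(-3/2)^k\,\Gamma(k+n+\tfrac12)\,(1+o(1))\qquad(k\to\infty),$$

with $C_n\ne0$. The largest $n$ with $q_n\neq0$ dominates, which is a contradiction.

*Random potentials.* We follow the perturbative strategy of [13]. For real eigenfunctions, the squares $h_n=e_n^2$ obey

$$E_nh_n'=Vh_n'+\tfrac12V'h_n-\tfrac18\hbar^2h_n''' .$$

If $\sum q_nh_n=0$, then $\sum q_nE_nh_n$ is constant. Being integrable, it vanishes. Iterating and using the Vandermonde determinant gives $q=0$.

For $q\ne0$, the Fourier transform of $\sum q_nh_n$ is therefore nonzero at some $\nu_j$. By the Hellmann–Feynman formula, $\sum q_nE_n$ has a nonzero derivative in at least one coefficient of (6), at every realization of the potential.

The part of its zero set where a given derivative is nonzero meets each line in that coordinate direction in a countable set. By Fubini's theorem it has probability zero. Taking the union over all coefficients completes the proof. ∎
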